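\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{There is no Wiener criterion for the $\sigma_k$-Loewner--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compact sets along which a conformally flat metric of constant negative scalar curvature can blow up, or be complete, are characterized by Wiener tests. Gonz\'alez, Li and Nguyen asked for a characterization in the fully non-linear case and suggested that it would involve a non-linear capacity. We show that no local characterization exists for the $\sigma_k$-curvature, for any $n\ge3$ and $2\le k\le n$. We construct a continuum $K\subset\RR^n$ near which every solution is bounded. Yet if an arbitrarily small ball centered anywhere on $K$ is added to $K$, the maximal solution blows up at every point of $K$ and defines a complete metric.
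\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge3$ and $1\le k\le n$. Given a positive function $u$ on an open set $\Omega\subset\RR^n$, let $A^u$ be the Schouten tensor of the metric $u^{\frac4{n-2}}|dx|^2$, viewed as an endomorphism, and let $\lambda(-A^u)$ be the eigenvalues of $-A^u$. Write $\sigma_k$ for the $k$-th elementary symmetric function and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The $\sigma_k$-Loewner--Nirenberg problem is
\begin{gather}
\sigma_k(\lambda(-A^u))=2^{-k}\tbinom nk,\qquad \lambda(-A^u)\in\Gamma_k\qquad\text{in }\Omega,\label{eq}\\
u(x)\to\infty\quad\text{as }\dist(x,\partial\Omega)\to0.\label{bc}
\end{gather}
The constant is chosen so that hyperbolic metrics are solutions. Solutions are understood in the viscosity sense.

Gonz\'alez, Li and Nguyen \cite{GLN} solved \eqref{eq}--\eqref{bc} on smooth bounded domains. By exhaustion they attached to every domain a function $u_\Omega\ge0$, which is the largest solution of \eqref{eq} if there is one and is zero otherwise. On a disconnected open set we define $u_\Omega$ component by component. A compact set $\Sigma\subset\partial\Omega$ is \emph{regular} if $u_\Omega(x)\to\infty$ as $x\to\Sigma$. This paper concerns the problem of deciding which sets are regular.

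For $k=1$ the answer is known. A smooth submanifold is regular exactly when its dimension exceeds $\frac{n-2}2$, by Loewner and Nirenberg \cite{LN}, Aviles \cite{A} and V\'eron \cite{V}. For an arbitrary compact set, Labutin \cite{L03} proved that blow-up is equivalent to the divergence, at each $x\in\Sigma$, of a Wiener integral formed from the Bessel capacities of the sets $\Sigma\cap B(x,r)$. He gave a similar test for completeness in \cite{L05}. Marcus and V\'eron \cite{MV} obtained two-sided capacitary estimates for $u_\Omega$. A Wiener test also holds for the $k$-Hessian equations \cite{L02}.

For $k\ge2$, it was shown in \cite{GLN} that a smooth submanifold is regular or not according to whether the eigenvalues of the corresponding product of a hyperbolic space and a sphere lie in $-\Gamma_k$ or outside its closure. Sui \cite{S} recently treated the borderline case for the analogous equation for the Ricci tensor. The extension to non-smooth sets was posed in \cite[Section 1]{GLN}, with the expectation that a new non-linear capacity would be the main tool. Later work has clarified the differentiability of solutions \cite{LiNg,LNX,W} and the problem on manifolds \cite{DN,FG,Y}, but to our knowledge this question has stayed open.

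We prove that regularity is not determined by the local structure of the set.

\begin{thm}\label{main}
Let $n\ge3$ and $0<\delta<\frac14$. There is a compact connected set $K\subset\{1-\delta<|x|<1+\delta\}$, of diameter at least $1$, with the following properties for every $2\le k\le n$.
\begin{enumerate}[(i)]
\item For every open set $D\supset K$, the function $u_{D\setminus K}$ is bounded near $K$. Moreover $u_{\RR^n\setminus K}\equiv0$.
\item Let $B$ be a closed ball of any positive radius, centered at any point of $K$. Let $D\supset K\cup B$ be a smooth bounded domain and $\Omega=D\setminus(K\cup B)$. Then $u_\Omega$ solves \eqref{eq}--\eqref{bc}, and the metric $u_\Omega^{4/(n-2)}|dx|^2$ is complete.
\item If the radius of $B$ is at least $3\delta$, then on $\{|x|\ge1+\delta\}$ the metric defined by $u_{\RR^n\setminus(K\cup B)}$ dominates the hyperbolic metric of $\{|x|>1-2\delta\}\cup\{\infty\}$.
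\end{enumerate}
\end{thm}

Thus $K$ alone supports no solution, while $K$ together with a small ball acts like the solid unit ball. Nothing of the kind can happen for $k=1$, where a sum of solutions is a super-solution and hence $u_{\Omega\cap\Omega'}\le u_\Omega+u_{\Omega'}$.

Call a condition $P(\Sigma,x)$ on a compact set $\Sigma$ and a point $x\in\Sigma$ \emph{local} if it has the same truth value for any two sets which agree near $x$. Every Wiener test is local, whatever capacity it uses.

\begin{cor}\label{cor}
Let $n\ge3$, $2\le k\le n$ and $D=B(0,2)$. There is no local condition $P$ such that, for compact $\Sigma\subset D$, problem \eqref{eq}--\eqref{bc} is solvable on $D\setminus\Sigma$ if and only if $P(\Sigma,x)$ holds for all $x\in\Sigma$. The same is true if \eqref{bc} is replaced by completeness of the metric.
\end{cor}

The proof of Theorem \ref{main} combines two effects of a finite family of very small balls.

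The first is screening. For $k\ge2$, the maximum of two flat conformal metrics is a super-solution. Its corner is of the kind found by Li and Nguyen \cite{LiNg} for solutions on annuli. Consequently a small ball can be surrounded by a super-solution which is exactly constant a short distance away. This can be repeated at any number of scales, provided that the new balls avoid the corners already present. The resulting family has almost no effect on the maximal solution away from it.

The second is that each ball forces the solution to be large in a neighborhood of that ball, so a competing function need not satisfy any inequality there. We use these neighborhoods to absorb the concave parts of a sequence of corrugations. In this way a function which is far from being a sub-solution is turned into one. Such a function can carry large values over a long distance along a thin shell. It must have a maximum point somewhere, and the added ball $B$ is needed only to cover that point.

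Several ingredients are borrowed. The iteration of modulated high-frequency corrugations follows Nash \cite{N}, and correctors in finely perforated domains go back to Cioranescu and Murat \cite{CM}. The use of a function without critical points in Lemma \ref{collar} comes from Yuan \cite{Y} and Duncan and Nguyen \cite{DN}. Lemma \ref{line} localizes a barrier of \cite{GLN} and uses a contact set argument in the spirit of Caffarelli, Li and Nirenberg \cite{CLN}.

Section \ref{s2} collects facts about maximal solutions. Section \ref{s3} constructs the families of balls and the corrugated sub-solutions. Section \ref{s4} builds $K$ and proves the results above.

\section{Preliminaries}\label{s2}

\subsection{Viscosity solutions and maximal solutions}

We work with the density $\rho=u^{\frac2{n-2}}$ and with $v=\log\rho$. Put
\[
M[v]=\nabla^2v-\nabla v\otimes\nabla v+\tfrac12|\nabla v|^2I,\qquad
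F_k(M)=2\Big(\sigma_k(\lambda(M))\big/\tbinom nk\Big)^{1/k},
\]
and write $M\in\Gamma_k$ for $\lambda(M)\in\Gamma_k$. Since $-A^u=\rho^{-2}M[v]$, equation \eqref{eq} becomes
\[
F_k(M[v])=e^{2v},\qquad M[v]\in\Gamma_k .
\]
A positive upper semicontinuous $\rho$ is a \emph{sub-solution} if each $C^2$ function $\phi$ touching $\log\rho$ from above satisfies $M[\phi]\in\Gamma_k$ and $F_k(M[\phi])\ge e^{2\phi}$ at the point of contact. A positive lower semicontinuous $\rho$ is a \emph{super-solution} if each $\phi$ touching $\log\rho$ from below satisfies there either $M[\phi]\notin\Gamma_k$ or $F_k(M[\phi])\le e^{2\phi}$. On a bounded open set, a sub-solution which lies below a super-solution at the boundary does so everywhere. This comparison principle is \cite[Proposition 2.2]{GLN}, based on \cite{LNW}.

For a non-empty closed set $X\subset\RR^n$, let $\rho^k_X$ be the density of $u_{\RR^n\setminus X}$, extended by $+\infty$ on $X$. For a closed ball $Q=\bar B(y,\eps)$, let
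\[
\omega_Q(x)=\frac{2\eps}{|x-y|^2-\eps^2}\quad\text{off }Q,\qquad \omega_Q=+\infty\quad\text{on }Q.
\]
This is a hyperbolic metric, so it solves the equation off $Q$ for every $k$. There it satisfies
\begin{equation}\label{omega}
2\eps|x-y|^{-2}<\omega_Q(x)\le\dist(x,Q)^{-1}.
\end{equation}

We use the following facts from \cite[Lemma 3.1 and Section 4]{GLN}.
\begin{enumerate}[(M1)]
\item $\rho^k_X$ is continuous off $X$. On each component of $\RR^n\setminus X$ it is zero or a positive solution, and it dominates every sub-solution. In particular $\rho_X^k\ge\omega_Q>0$ if $X\supset Q$.
\item Every sub-solution in an open set $\Omega$ satisfies $\rho\le2/\dist(\cdot,\partial\Omega)$.
\item $\rho^k_X$ increases with $X$. If closed sets $X_j$ decrease to $X$, then $\rho^k_{X_j}\to\rho^k_X$ locally uniformly off $X$.
\end{enumerate}
The convergence in (M3) follows from the definition by exhaustion and Dini's theorem, since a compact set disjoint from $X$ is disjoint from $X_j$ for large $j$. Maclaurin's inequalities and (M1) give
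\begin{equation}\label{mac}
\rho^n_X\le\rho^k_X\le\rho^2_X\qquad(2\le k\le n).
\end{equation}
It is therefore enough to prove upper bounds for $k=2$ and lower bounds for $k=n$. The lower bounds come from the following observation.

\begin{lem}\label{glue}
Let $X$ be a closed set containing a ball and let $V$ be open. Let $\phi\in C^2(V)\cap C^0(\bar V)$ satisfy $e^\phi<\rho^n_X$ on $\partial V$. Suppose that $M[\phi]>0$ and $F_n(M[\phi])\ge e^{2\phi}$ at each point of $V$ where $e^\phi\ge\rho^n_X$. Then $e^\phi\le\rho^n_X$ in $\bar V$.
\end{lem}

\begin{proof}
The function equal to $\max(\rho^n_X,e^\phi)$ in $V$ and to $\rho^n_X$ elsewhere is a continuous sub-solution off $X$. Apply (M1).
\end{proof}

\subsection{Segments are removable}

\begin{lem}\label{line}
Let $X$ be a closed set containing a ball and let $L$ be a finite union of closed segments. Then $\rho^2_{X\cup L}=\rho^2_X$ off $X\cup L$.
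\end{lem}

\begin{proof}
By induction, monotonicity and continuity, we may replace $L$ by one straight line. Let $\rho=\rho^2_{X\cup L}$ and $r=\dist(\cdot,L)$.

We first show that $\rho$ is bounded near each point of $L\setminus X$. After a similarity, the point is the origin and $B(0,2)\cap X=\emptyset$. For $\alpha,\eta>0$ put
\[
w=\tfrac3{2\alpha}\log(1+\eta r^{-\alpha}),\qquad a=-r\,\partial_rw\in(0,\tfrac32).
\]
The eigenvalues of $M[w]$ are $ar^{-2}$ times
\begin{equation}\label{vec}
\Big(1-\tfrac a2+\alpha\big(1-\tfrac{2a}3\big),\ \underbrace{\tfrac a2-1,\dots,\tfrac a2-1}_{n-2},\ \tfrac a2\Big).
\end{equation}
For $\alpha=0$ and $a\in[0,\frac32]$ this vector is not in $\bar\Gamma_2$, because raising $n-3$ of its negative entries to $0$ gives a vector with $\sigma_2=-(1-\frac a2)^2$. Fix $\alpha>0$ so small that \eqref{vec} has distance at least some $c>0$ from $\bar\Gamma_2$ for all such $a$.

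Let $s=(1-|x|^2)^{-1}$ and $\phi=w+\log s+A$ in $B(0,1)\setminus L$. Then
\[
|M[\phi]-M[w]|\le C(ar^{-1}s+s^2)\le\tfrac c2ar^{-2}+C's^2 .
\]
Where $M[\phi]\in\Gamma_2$, it follows that $ar^{-2}$, and hence $|M[\phi]|$, is at most a constant times $s^2$. So $e^\phi$ is a super-solution if $A$ is large, independently of $\eta$. By (M2), $\rho\le2/r$, so $\rho e^{-\phi}\to0$ at the boundary of $B(0,1)\setminus L$. Comparison gives $\rho\le e^\phi$. Letting $\eta\to0$ gives $\rho\le e^As$.

Next, $u=\rho^{\frac{n-2}2}$ is subharmonic off $X\cup L$ because $\Gamma_2\subset\Gamma_1$. A line is polar, so the upper semicontinuous extension of $u$ is subharmonic off $X$. It is positive by (M1). We claim that it is a sub-solution, which by (M1) proves the lemma.

Let $\varphi\in C^2$ touch $u$ from above at $x_0\in L\setminus X$. Adding $|x-x_0|^4$, we may assume that the contact is strict. For small $b\in\RR^n$, let $l_b$ be the least affine function of slope $b$ lying above $g=u-\varphi$ on a fixed small closed ball about $x_0$, and let $x_b$ be a contact point. Then $x_b\to x_0$ and $l_b\to0$ as $b\to0$. The function $l_b-g\ge0$ vanishes at $x_b$ and has Laplacian at most $C$. Its mean over $B(x_b,2R)$ is therefore at most $CR^2$. For small $R>|x_b-x_{b'}|$, the mean of $|l_b-l_{b'}|$ over $B(x_b,R)$ is thus at most $CR^2$. Hence $|b-b'|\le C|x_b-x_{b'}|$.

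A ball is not a Lipschitz image of a subset of a line, so $x_b\notin L$ for a sequence $b\to0$. At these points $\varphi+l_b$ satisfies the sub-solution inequality, and we pass to the limit.
\end{proof}

\section{Screened balls and corrugated sub-solutions}\label{s3}

\subsection{Piecewise flat barriers}

Call a positive continuous function $S$ a \emph{barrier} if $M[\phi]\notin\Gamma_2$ at the point of contact whenever $\phi\in C^2$ touches $\log S$ from below. This is a local property, and barriers are super-solutions for $k=2$. They are preserved by multiplication by positive constants, by finite minima and by locally uniform convergence to a positive limit. By conformal invariance they are also preserved by $S\mapsto|D\Phi|\,S\circ\Phi$, where $\Phi$ is a M\"obius map and $|D\Phi|$ is its conformal factor.

Call a density \emph{flat} if it has the form $c$ or $c|x-y|^{-2}$ with $c>0$. If $e^{v}$ is flat then $M[v]=0$.

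\begin{lem}\label{two}
The maximum of two flat densities is a barrier away from their poles.
\end{lem}

\begin{proof}
Let the densities be $e^{v_0}$ and $e^{v_1}$. For $q>0$ put $v=\frac1q\log(e^{qv_0}+e^{qv_1})$, $\vartheta=e^{q(v_1-v)}$ and $\xi=\nabla v_1-\nabla v_0$. Differentiation gives
\[
M[v]=(1-\vartheta)M[v_0]+\vartheta M[v_1]+\vartheta(1-\vartheta)\big((q+1)\xi\otimes\xi-\tfrac12|\xi|^2I\big).
\]
The first two terms vanish. The last has at most one positive eigenvalue, so it is not in $\Gamma_2$. Hence $e^v$ is a barrier. Let $q\to\infty$.
\end{proof}

A barrier is \emph{piecewise flat} if it is locally flat off finitely many \emph{creases}, each of which is a compact subset of a specified sphere or hyperplane. The normals and tangent spaces of a crease are those of this sphere or hyperplane.

One barrier can be \emph{inserted} into another as follows. Let $S$ be flat and finite near $y$, and let $\nu$ be a unit vector. There is a M\"obius map $\Phi$ with
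\[
\Phi(y)=0,\qquad |D\Phi|=S/S(y)\ \text{ near }y,\qquad D\Phi(y)\nu=e_n .
\]
It is an isometry if $S$ is constant, and otherwise an inversion about the pole of $S$ followed by a similarity. Let $\beta\ge1$ be a piecewise flat barrier, possibly with a pole at $0$, which equals $1$ outside $B(0,\frac14)$. For small $\ell>0$, replace $S$ in $B(y,\ell/2)$ by
\begin{equation}\label{ins}
S\cdot\beta(\Phi/\ell)=\ell S(y)\,|D(\Phi/\ell)|\,\beta(\Phi/\ell).
\end{equation}
This agrees with $S$ outside $B(y,\ell/3)$, so the result is again a piecewise flat barrier. As $\ell\to0$, the maps $x\mapsto\Phi(y+\ell x)/\ell$ converge smoothly to an orthogonal map taking $\nu$ to $e_n$.

The obvious barrier with a pole is $\max(1,c|x|^{-2})$. Its crease has normals in all directions, which would obstruct the corrugation. The following barrier avoids this except very near the pole.

\begin{lem}\label{model}
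For each $\Lambda>1$ there are $\theta\in(0,\frac14)$, $c\ge4\Lambda\theta^2$ and a piecewise flat barrier $\beta\ge1$ on $\RR^n\setminus\{0\}$ such that:
\begin{enumerate}[(a)]
\item $\beta=1$ outside $B(0,\frac14)$, and $\beta=c|x|^{-2}$ near $0$;
\item each crease lies in $B(0,\frac14)$, and either lies in $B(0,\theta/2)$ or has all its normals within angle $\pi/8$ of $\pm e_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<a<1$ let $f_\pm=|x\mp ae_n|^{-2}$ and
\[
\beta_0=\min\big(\max(1,f_+),\max(1,f_-)\big).
\]
By Lemma \ref{two}, this is a barrier on $\RR^n$. It equals $1$ outside the lens $B(ae_n,1)\cap B(-ae_n,1)$. Its creases are the two faces of the lens and its equatorial disc. Fix $a$ so close to $1$ that the closed lens lies in $B(0,\frac14)$ and the normals of these creases are within $\pi/16$ of $\pm e_n$. Since $\beta_0(0)=a^{-2}$, there is a point off the creases where $\beta_0>a^{-1}$.

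Start from the constant $1$ and insert $\beta_0$ repeatedly, always with $\nu=e_n$ and $\ell$ small. Make each insertion at the copy of this point produced by the preceding one. After finitely many steps we have a piecewise flat barrier $S\ge1$, equal to $1$ off a compact set, whose creases have normals within $\pi/8$ of $\pm e_n$. It takes a value $N\ge64\Lambda$ at some point off the creases. Translate and dilate the variable so that this point is $0$, and so that the creases and the set $\{S\ne1\}$ lie in $B(0,\frac14)$.

Let $\beta=\max(S,c|x|^{-2})$ and $\theta=4\sqrt{c/N}$, with $c$ small. Then $S$ is flat and at least $N/2$ near $\bar B(0,\sqrt c)$. Hence $\beta$ is a barrier, and its one new crease is a sphere in $\{|x|\le\sqrt{2c/N}\}\subset B(0,\theta/2)$. Finally $c=N\theta^2/16\ge4\Lambda\theta^2$.
\end{proof}

\subsection{Clouds}

\begin{Def}
Let $G$ be a bounded open set and $0<T<t$. A $(T,t)$-\emph{cloud} in $G$ consists of finitely many balls $Q_i=\bar B(y_i,\eps_i)$, an open set $O\subset G$, and a piecewise flat barrier $S$ on $\RR^n\setminus\{y_i\}$ with creases in $G$, such that:
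\begin{enumerate}[(C1)]
\item $\eps_i<1/(9t)$, and the balls $\bar B(y_i,3\eps_i)$ are disjoint and contained in $O$;
\item $\max_i\omega_{Q_i}>t$ in $O$;
\item $S\ge T$, with equality off a compact subset of $G$, and $S\ge8\eps_i|x-y_i|^{-2}$ in $B(y_i,3\eps_i)$.
\end{enumerate}
We write $E=\bigcup Q_i$, and $\Pi$ for the union of the creases.
\end{Def}

The empty cloud has $O=\emptyset$ and $S\equiv T$. Finitely many $(T,t)$-clouds in disjoint open sets combine into one, by taking the maximum of their barriers. By (C2), $\rho^k_E>t$ in $O$. Outside $G$, however, a cloud cannot raise a sub-solution above the level $T$.

\begin{lem}\label{screen}
Given a $(T,t)$-cloud in $G$, let $V\supset\bar G$ be bounded and open. If $\rho$ is continuous on $\bar V\setminus E$ and is a sub-solution for $k=2$ in $V\setminus E$, then
\[
\rho\le\max\big(T,\max_{\partial V}\rho\big)\quad\text{on }\bar V\setminus G .
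\]
\end{lem}

\begin{proof}
Write the right side as $bT$, so $b\ge1$. On $\partial B(y_i,2\eps_i)$ we have $\rho\le2/\eps_i\le S$, by (M2), (C1) and (C3). Compare $\rho$ with the super-solution $bS$ in $V\setminus\bigcup\bar B(y_i,2\eps_i)$.
\end{proof}

In the next lemma it is essential that $\theta$ depends only on $t/T$ and $n$, and not on the cloud being enlarged.

\begin{lem}\label{add}
Let $\theta$ be given by Lemma \ref{model} for $\Lambda=t/T$. Consider a $(T,t)$-cloud in $G$ and a compact set $Z\subset G\setminus(O\cup\Pi)$. The following holds for all small $\ell>0$.

Let $Y$ be a set of points with mutual distances at least $\ell$, each within distance $\theta\ell$ of $Z$. Let $\nu_y$, $y\in Y$, be unit vectors. Then the cloud can be enlarged to a $(T,t)$-cloud in $G$ with open set
\[
O'=O\cup\bigcup_{y\in Y}B(y,\theta\ell).
\]
Each new crease lies in some $B(y,\ell/2)$, and either lies in $O'$ or has all its normals within $\pi/6$ of $\pm\nu_y$.
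\end{lem}

\begin{proof}
The balls $B(y,\ell/2)$ are disjoint. For small $\ell$ they lie in a fixed compact neighborhood of $Z$ in $G$ which avoids $\Pi$ and the balls $\bar B(y_i,3\eps_i)$. There $S$ is bounded and locally equal to one of finitely many flat densities. Hence the convergence noted after \eqref{ins} is uniform in $y$ and $\nu_y$.

At each $y$, insert the barrier $\beta$ of Lemma \ref{model} with $\nu=\nu_y$. The statement about creases follows from Lemma \ref{model}(b). On a ball about $y$ of radius comparable to $\ell$, the new barrier is flat with pole $y$. So it equals $8\eps_y|x-y|^{-2}$ there, where
\[
\eps_y=\tfrac18cS(y)\ell^2 .
\]
Add the balls $\bar B(y,\eps_y)$ to the cloud. Since $\eps_y=O(\ell^2)$, (C1) and (C3) hold for small $\ell$. Finally (C2) follows from \eqref{omega}, because $2\eps_y/(\theta\ell)^2\ge cT/(4\theta^2)\ge t$.
\end{proof}

\subsection{Corrugation}

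For a unit vector $e$ and $m\in\RR$, let
\[
R_m(e)=I-(1+m)\,e\otimes e ,
\]
which has eigenvalues $(-m,1,\dots,1)$. For $0\le m\le1$, let $\cC_m$ be the set of finite sums
\[
P+\sum_ja_jR_m(e_j),\qquad P>0,\quad a_j\ge0,\quad|e_j|=1 .
\]
These are open convex cones which increase with $m$. The cone $\cC_0$ consists of the positive definite matrices, and $\cC_1=\bigcup_{m<1}\cC_m$.

Let $\mu(A)$ be the sum of the two smallest eigenvalues of a symmetric matrix $A$. This function is superadditive, and $\mu(R_m(e))=1-m$. Hence $\mu>0$ on $\cC_1$.

The next lemma lowers $m$ by a fixed amount outside a sparse family of balls.

\begin{lem}\label{corr}
Let $\theta\in(0,\frac14)$ and $m_0\in(0,1)$. There is $\gamma>0$ with the following property. For each unit vector $e$ there are a smooth function $\varphi$, periodic with respect to a lattice, and a set $Y_0$ of points with mutual distances at least $1$, such that:
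\begin{enumerate}[(a)]
\item $\nabla^2\varphi\ge-\frac12(1-m_0)I$ everywhere;
\item if $\dist(x,Y_0)\ge\theta$ and $\gamma\le m\le1$, then
\[
R_m(e)+\nabla^2\varphi(x)\ge b\,R_{m-\gamma}(e')
\]
for some $b>0$ and some unit vector $e'$.
\end{enumerate}
The same then holds for every smaller $\gamma>0$.
\end{lem}

\begin{proof}
Rotate so that $e=e_1$, and write $x=(s,\zeta)\in\RR\times\RR^{n-1}$. Choose an integer $N$ such that the open balls of radius $\theta/2$ about the points of $N^{-1}\ZZ^{n-1}$ cover $\RR^{n-1}$. Let $J=N^{n-1}$. Number the classes of $N^{-1}\ZZ^{n-1}$ modulo $\ZZ^{n-1}$ by $0,\dots,J-1$, and let $s_z$ be the number of the class of $z$. The points of
\[
Y_0=\{(s_z+Jj,\,z):\ z\in N^{-1}\ZZ^{n-1},\ j\in\ZZ\}
\]
have mutual distances at least $1$.

Let $A=2J+3$. Take a smooth $J$-periodic function $g$ with $A\le g\le A(J+1)$ and $g(s)=A(1+s)$ on $[\frac\theta2,J-\frac\theta2]$. With $h=\frac{\theta^2}4-|\zeta-z|^2$, set
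\[
\varphi_z=\exp\big(-g(s-s_z)/h\big)\ \text{ where }h>0,\qquad\varphi_z=0\ \text{ elsewhere}.
\]
Each $\varphi_z$ is smooth. It is convex in $h$, since $g\ge2h$. If $h>0$ and $\dist(x,Y_0)\ge\theta$, then $\dist(s-s_z,J\ZZ)>\theta/2$, and so
\[
\partial_s^2\varphi_z=A^2h^{-2}\varphi_z,\qquad
\nabla^2_\zeta\varphi_z\ge-2\,\partial_h\varphi_z\,I\ge-2A(J+1)h^{-2}\varphi_z\,I .
\]
Note that $A^2>2A(J+1)$. The locally finite sum $\sum_z\varphi_z$ is positive and periodic. So a constant multiple $\varphi_0$ of it satisfies
\[
\partial_s^2\varphi_0-q\ge1\quad\text{on }\{\dist(\cdot,Y_0)\ge\theta\},\qquad q:=\max\big(0,-\lambda_{\min}(\nabla_\zeta^2\varphi_0)\big).
\]

Let $\varphi=\eps\varphi_0$ with $\eps$ small, so that (a) holds. Let $\lambda_1\le\lambda_2$ be the two smallest eigenvalues of $R_m(e_1)+\nabla^2\varphi$. The eigenvalue $-m$ of $R_m(e_1)$ is separated from the others by at least $1$. Perturbation of a simple eigenvalue and interlacing therefore give, uniformly in $x$ and $m\in[0,1]$,
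\[
\lambda_1\ge-m+\eps\,\partial_s^2\varphi_0-C\eps^2,\qquad\lambda_2\ge b:=1-\eps q>0 .
\]
For $0<\gamma\le\eps/2$ and $\dist(x,Y_0)\ge\theta$ we obtain
\[
\lambda_1+(m-\gamma)b\ge\eps(\partial_s^2\varphi_0-q)-\gamma-C\eps^2\ge0 .
\]
This is (b), with $e'$ an eigenvector for $\lambda_1$.
\end{proof}

We can now prove the main approximation result. In it $T$ may be arbitrarily small and $t$ arbitrarily large.

\begin{prop}\label{flex}
Let $G$ be bounded and open, $H\subset G$ compact, and $0<T<t$. Let $v\in C^\infty(\RR^n)$ satisfy $M[v]\in\cC_1$ on $H$. Then there are a $(T,t)$-cloud in $G$ and $\tilde v\in C^\infty(G)$ such that $|\tilde v-v|<1$ in $G$ and
\[
M[\tilde v]>0,\qquad F_n(M[\tilde v])\ge t^2\qquad\text{on }H\setminus O .
\]
\end{prop}

\begin{proof}
By compactness, $M[v]\in\cC_{m_0}$ on $H$ for some $m_0\in(0,1)$. Take $\theta$ from Lemma \ref{add}, and then $\gamma$ from Lemma \ref{corr} such that $m_0/\gamma$ is an integer.

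Starting from the empty cloud, we modify $v$ and enlarge the cloud finitely many times. Each modification can be made as small as we wish in $C^0(\bar G)$, so the total change is less than $1$. We write $H_*$ for the compact set $H\setminus O$ at the current stage. Say that the current function and cloud are \emph{adapted} to a cone $\cK$ if
\[
M[v]\in\cK\ \text{ on }H_*\qquad\text{and}\qquad M[v]>0\ \text{ on }H_*\cap\Pi .
\]
Initially they are adapted to $\cC_{m_0}$. In Steps 1--3 we pass from $\cC_m$ to $\cC_{m-\gamma}$, for $\gamma\le m\le m_0$.

\medskip\noindent\emph{Step 1: Reduction to one direction.}
By compactness and openness there are unit vectors $e^1,\dots,e^p$ such that $M[v]\in\cK_p$ on $H_*$, where
\[
\cK_j=\cC_{m-\gamma}+\sum_{i\le j}[0,\infty)\,R_m(e^i),\qquad 0\le j\le p .
\]
Each $\cK_j$ is an open convex cone with $\cC_0\subset\cK_j\subset\cC_1$. It is stable under adding non-negative matrices and non-negative multiples of any $R_{m-\gamma}(e')$. It suffices to pass from $\cK_j$ to $\cK_{j-1}$. Write $R=R_m(e^j)$.

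For each $x\in H_*$ there is $a_x\ge0$ with $M[v](x)-a_xR\in\cK_{j-1}$, and we can take $a_x=0$ if $x\in\Pi$. A partition of unity gives a non-negative $a\in C_c^\infty(G\setminus\Pi)$ and a constant $c_0>0$ with
\begin{equation}\label{dec}
M[v]-aR-c_0I\in\cK_{j-1}\quad\text{on }H_* .
\end{equation}
In particular,
\begin{equation}\label{mu}
\mu(M[v])\ge2c_0+(1-m_0)a\quad\text{on }H_* .
\end{equation}

\medskip\noindent\emph{Step 2: One corrugation.}
Let $\varphi$ and $Y_0$ be given by Lemma \ref{corr} for $e=e^j$. Put $v_\ell=v+\ell^2a\,\varphi(\cdot/\ell)$. Then
\begin{equation}\label{exp}
M[v_\ell]=M[v]+a\,\nabla^2\varphi(\cdot/\ell)+O(\ell).
\end{equation}
Let $Z=H_*\cap\operatorname{supp}a$. Let $Y$ be the set of $y\in\ell Y_0$ for which $B(y,\theta\ell)$ meets $Z$, and pick $x_y$ in this intersection. Let $\nu_y$ be a unit eigenvector for the smallest eigenvalue of $M[v](x_y)$. Enlarge the cloud by Lemma \ref{add}, and let $H_*'=H\setminus O'$.

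If $x\in H'_*$ and $a(x)\neq0$, then $\dist(x/\ell,Y_0)\ge\theta$. So \eqref{dec}, \eqref{exp} and Lemma \ref{corr}(b) give
\[
M[v_\ell]\in\cK_{j-1}\quad\text{on }H'_*
\]
for small $\ell$. Near the old creases $v_\ell=v$, so $M[v_\ell]>0$ at their points in $H_*'$.

\medskip\noindent\emph{Step 3: The new creases.}
Let $x\in H'_*$ lie on a new crease in $B(y,\ell/2)$, and let $\tau$ be a unit tangent vector of that crease at $x$. By Lemma \ref{add}, $|\tau\cdot\nu_y|\le\frac12$. If $\lambda_1\le\lambda_2$ are the two smallest eigenvalues of $M[v](x_y)$, then \eqref{mu} gives
\[
M[v](x_y)(\tau,\tau)\ge\tfrac14\lambda_1+\tfrac34\lambda_2\ge\tfrac12(\lambda_1+\lambda_2)\ge c_0+\tfrac12(1-m_0)a(x_y).
\]
Since $|x-x_y|<\ell$, \eqref{exp} and Lemma \ref{corr}(a) yield $M[v_\ell](x)(\tau,\tau)\ge c_0/2$ for small $\ell$. Fix such an $\ell$.

Let $q_1,q_2,\dots$ be defining polynomials for the finitely many spheres and hyperplanes which carry the new creases, with $\nabla q_i\ne0$ on $\{q_i=0\}$. For $\kappa,\eta\in(0,1)$ let
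\[
\psi=\kappa\sum_i\sqrt{q_i^2+\eta^2}.
\]
With $C$ independent of $\kappa$ and $\eta$, we have $\|\psi\|_{C^1(\bar G)}\le C\kappa$ and
\[
M[v_\ell+\psi]\ge M[v_\ell]-C\kappa I+\kappa\sum_i\frac{\eta^2}{(q_i^2+\eta^2)^{3/2}}\,\nabla q_i\otimes\nabla q_i\quad\text{on }\bar G.
\]
Choose $\kappa$ so small that, on $H_*'$, the matrix $M[v_\ell]-C\kappa I$ still lies in $\cK_{j-1}$, is positive definite on the old creases, and is positive on the tangent spaces of the new ones. On $\{q_i=0\}$, the $i$-th term of the last sum contributes $\kappa\eta^{-1}\nabla q_i\otimes\nabla q_i$. So for small $\eta$, $M[v_\ell+\psi]$ is positive definite at all points of $H'_*$ on the new creases. Thus $v_\ell+\psi$ and the enlarged cloud are adapted to $\cK_{j-1}$.

Repeating these steps finitely often, we reach $\cC_0$. That is, $M[v]\ge c_1I$ on $H_*$ for some $c_1>0$.

\medskip\noindent\emph{Step 4: The size of $F_n$.}
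Keep $v$ fixed. We first make the measure of $H_*$ small. Since $|\Pi|=0$, there is a compact $Z\subset H_*\setminus\Pi$ with $|Z|\ge\frac12|H_*|$. By averaging over translations, for every $\ell$ the balls of radius $\theta\ell$ about some translate of $\ell\ZZ^n$ cover at least the fraction $|B(0,\theta)|$ of $Z$. Lemma \ref{add}, with arbitrary $\nu_y$, therefore multiplies $|H_*|$ by at most $1-\frac12|B(0,\theta)|$. By repetition, $|H_*|$ becomes as small as we wish.

Fix $r$ with $\bar G\subset B(0,r)$. We can now choose a smooth positive function $h$ on $\bar B(0,2r)$ with $h\ge t^{2n}$ on $H_*$ and with $\int h$ as small as we wish. By \cite{CNS}, there is a smooth convex solution of
\[
\det\nabla^2\chi=h\ \text{ in }B(0,2r),\qquad\chi=0\ \text{ on }\partial B(0,2r).
\]
Aleksandrov's estimate \cite[Theorem 1.4.2]{G} gives $|\chi|\le Cr(\int h)^{1/n}$. By convexity, $\chi$ is then small in $C^1(\bar G)$. So on $H_*$,
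\[
M[v+\chi]\ge M[v]-c_1I+\nabla^2\chi\ge\nabla^2\chi>0,
\]
and $F_n(M[v+\chi])\ge2h^{1/n}\ge t^2$. Take $\tilde v=v+\chi$.
\end{proof}

\section{Maximal solutions outside the set \texorpdfstring{$K$}{K}}\label{s4}

\subsection{Propagation along a collar}

Let $\Sigma$ be a smooth, closed, connected, embedded hypersurface with signed distance function $d$. Let $\delta>0$ be such that $4\delta$ is less than its normal injectivity radius. We call $G=\{|d|<\delta\}$ a \emph{collar} of width $\delta$, and the hypersurfaces $\{d=s\}$, $|s|<\delta$, its \emph{leaves}.

We say that a closed set $X$ \emph{charges} $G$ if $X$ contains a ball and $\rho^n_X>1/\delta$ on some leaf.

\begin{lem}\label{leaf}
Suppose that $X$ charges $G$, with leaf $\Sigma'$.
\begin{enumerate}[(a)]
\item If $Q$ is a closed ball in $\{|d|\ge2\delta\}$, then $\rho^n_X\ge\omega_Q$ on $\Sigma'$ and on the side of $\Sigma'$ which does not contain $Q$.
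\item $\rho^n_X\ge1/(13\delta)$ on $\{|d|\le2\delta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{omega}, $\omega_Q\le1/\delta$ on $\Sigma'$. So (a) follows from Lemma \ref{glue}. Given $x$ with $|d(x)|\le2\delta$, take $Q$ of radius $\delta$, centered on the normal line through $x$ at $d=\pm3\delta$, on the side of $\Sigma'$ opposite to $x$. Then $\omega_Q(x)\ge2\delta/(5\delta)^2$, which gives (b).
\end{proof}

The next lemma shows that a cloud, with the help of one ball placed anywhere, charges the collar.

\begin{lem}\label{collar}
Let $G$ be a collar of width $\delta$ and let $T>0$. There are $t>T$ and a $(T,t)$-cloud in $G$ with the following property. If a closed set $X$ contains a ball of radius $3\delta$ centered in $G$, and if $\rho^n_X>t$ on $O$, then $X$ charges $G$.
\end{lem}

\begin{proof}
Cover $\Sigma$ by finitely many balls $B_\alpha=B(x_\alpha,\delta)$ with $x_\alpha\in\Sigma$. Every ball of radius $3\delta$ centered in $G$ contains one of them. Choose $s_\alpha$ and $\eta>0$ such that the shells $G_\alpha=\{|d-s_\alpha|<2\eta\}$ are disjoint and lie in $G$. Put
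\[
V_\alpha=\{|d-s_\alpha|<\eta\},\qquad\Sigma_\alpha=\{d=s_\alpha\},\qquad H_\alpha=\bar V_\alpha\setminus B_\alpha .
\]

Fix $\alpha$. There is $\psi\in C^\infty(\RR^n)$ which is negative on $\partial V_\alpha$, positive on $\Sigma_\alpha$, and has no critical point in $H_\alpha$. To obtain it, start from $\frac12\eta^2-(d-s_\alpha)^2$. Perturb it within the connected shell $\{|d-s_\alpha|<\eta/2\}$, keeping it positive there, so that it has finitely many critical points. Then move these points into $B_\alpha$ by a diffeomorphism supported in that shell.

Let $v_\alpha=A(e^{N\psi}-1)$. On $H_\alpha$, write $p=ANe^{N\psi}$ and $\nu=\nabla\psi/|\nabla\psi|$, and choose $C$ with $\nabla^2\psi\ge(1-C)I$. Since $I=R_1(\nu)+2\nu\otimes\nu$,
\begin{align*}
p^{-1}M[v_\alpha]&=\nabla^2\psi+N|\nabla\psi|^2\nu\otimes\nu+\tfrac12p|\nabla\psi|^2R_1(\nu)\\
&\ge I+\big(N|\nabla\psi|^2-2C\big)\nu\otimes\nu+\big(\tfrac12p|\nabla\psi|^2-C\big)R_1(\nu).
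\end{align*}
Taking first $N$ and then $A$ large, we get $M[v_\alpha]\in\cC_1$ on $H_\alpha$, together with
\begin{equation}\label{ends}
e^{v_\alpha+1}<\omega_{\bar B_\alpha}\ \text{ on }\partial V_\alpha,\qquad e^{v_\alpha-1}>1/\delta\ \text{ on }\Sigma_\alpha .
\end{equation}

Choose $t>T$ with $t>e^{v_\alpha+1}$ on $\bar V_\alpha$ for all $\alpha$. Proposition \ref{flex}, applied to $G_\alpha$, $H_\alpha$ and $v_\alpha$, gives functions $\tilde v_\alpha$ and $(T,t)$-clouds in the disjoint sets $G_\alpha$. Combine these clouds into one.

Now let $X$ be as in the statement, and choose $\alpha$ with $\bar B_\alpha\subset X$. By \eqref{ends} and (M1), $e^{\tilde v_\alpha}<\rho^n_X$ on $\partial V_\alpha$. A point of $V_\alpha$ where $e^{\tilde v_\alpha}\ge\rho_X^n$ lies neither in $B_\alpha$ nor in $O$. At such a point, $M[\tilde v_\alpha]>0$ and $F_n(M[\tilde v_\alpha])\ge t^2>e^{2\tilde v_\alpha}$. Lemma \ref{glue} and \eqref{ends} give $\rho^n_X\ge e^{\tilde v_\alpha}>1/\delta$ on $\Sigma_\alpha$.
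\end{proof}

\subsection{Construction of \texorpdfstring{$K$}{K}}

We construct collars $G_i$ of width $\delta_i\le\delta/i$ about hypersurfaces $\Sigma_i$ of diameter greater than $1$, with $\bar G_{i+1}\subset G_i$. Let $\Sigma_1$ be the unit sphere and $\delta_1=\delta$. Write $X_j=\RR^n\setminus G_j$.

Suppose that $G_1,\dots,G_i$ are defined. Lemma \ref{collar} with $T=1/i$ gives a number $t_i$ and a cloud in $G_i$, with sets $E_i$ and $O_i$.

\medskip\noindent\emph{Joining the balls.}
Next to each ball $Q=\bar B(y,\eps)$ of the cloud place the ball $Q'=\bar B(y+2\eps e_1,\eps/2)$. By \eqref{omega} and (C1), $\omega_{Q'}>1/(9\eps)>t_i$ on $Q$. Choose a finite union $L_i\subset G_i$ of closed segments, avoiding all the $Q'$, such that
\[
P_i=E_i\cup L_i
\]
is connected and has diameter greater than $1$.

Each $x\in L_i\setminus E_i$ is the vertex of a small solid cone which meets $P_i$ only at $x$. A small ball $Q''$ in this cone, close to $x$ and of radius comparable to its distance from $x$, has $\omega_{Q''}(x)>t_i$. By compactness, there are an open neighborhood $W_i\Subset G_i$ of $P_i$ and a finite family $\mathcal Q_i$ of closed balls disjoint from $\bar W_i$ such that
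\begin{equation}\label{inside}
\max_{Q\in\mathcal Q_i}\omega_Q>t_i\quad\text{on }W_i .
\end{equation}
By Lemma \ref{line} and (M3), we can shrink $W_i$ so that also
\begin{align}
\rho^2_{\bar W_i}&\le\rho^2_{E_i}+1/i&&\text{on }\bar B(0,i)\setminus G_i,\label{up0}\\
\rho^2_{\bar W_i\cup X_j}&\le\rho^2_{E_i\cup X_j}+1&&\text{on }\bar G_{j+1}\setminus G_i,\quad1\le j\le i-2 .\label{upj}
\end{align}

\medskip\noindent\emph{The next collar.}
Since $n\ge3$, the complement of $P_i$ is connected. Hence $\RR^n\setminus W_i$ lies in a closed connected set disjoint from $P_i$. Take a smooth connected neighborhood of $P_i$ whose closure avoids this set, and fill in the bounded components of its complement. This gives a smooth domain $U$ with $P_i\subset U\Subset W_i$ and with connected boundary.

Let $\Sigma_{i+1}=\partial U$. Choose a collar width $\delta_{i+1}\le\delta/(i+1)$ so small that
\begin{equation}\label{room}
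\{\dist(\cdot,\Sigma_{i+1})\le2\delta_{i+1}\}\subset W_i\setminus P_i .
\end{equation}
This defines $G_{i+1}$ and completes the induction. Set
\[
K=\bigcap_i\bar G_i=\bigcap_iG_i .
\]
As a decreasing intersection of continua of diameter greater than $1$, $K$ is a continuum of diameter at least $1$. It lies in every $W_i$.

\begin{lem}\label{back}
Let $X$ be a closed set which contains a ball of radius $3\delta_i$ centered on $K$. If $X$ charges $G_{i+1}$, then $X$ charges $G_i$.
\end{lem}

\begin{proof}
Let $\Sigma'$ be a leaf of $G_{i+1}$ on which $\rho^n_X>1/\delta_{i+1}$. By \eqref{room}, the balls of $E_i$ lie inside $\Sigma'$, those of $\mathcal Q_i$ lie outside, and Lemma \ref{leaf}(a) applies to all of them.

The balls of $E_i$ and (C2) give $\rho^n_X>t_i$ on the part of $O_i$ outside $\Sigma'$. The closed region bounded by $\Sigma'$ lies in $W_i$, so there the balls of $\mathcal Q_i$ and \eqref{inside} give the same inequality. Hence $\rho^n_X>t_i$ on $O_i$, and Lemma \ref{collar} applies.
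\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (i)]
Apply Lemma \ref{screen} on $B(0,r)$ and let $r\to\infty$, using (M2). This gives $\rho^2_{E_i}\le1/i$ off $G_i$. By \eqref{up0}, $\rho^2_K\le2/i$ on $\bar B(0,i)\setminus G_i$. Hence $\rho^2_K=0$ off $K$.

Let $D\supset K$ be open, and choose $j$ with $G_j\subset D$. For $i\ge j+2$ we have $E_i\subset G_{j+2}$. So by (M2), $\rho^2_{E_i\cup X_j}\le C_j$ on $\partial G_{j+1}$, with $C_j\ge1$ independent of $i$. Lemma \ref{screen} with $V=G_{j+1}$, and then \eqref{upj}, give
\[
\rho^2_{K\cup X_j}\le\rho^2_{\bar W_i\cup X_j}\le C_j+1\quad\text{on }\bar G_{j+1}\setminus G_i .
\]
Letting $i\to\infty$, we get the same bound for $\rho^2_{K\cup X_j}$ on $G_{j+1}\setminus K$. Since $\RR^n\setminus D\subset X_j$, assertion (i) follows from (M3) and \eqref{mac}.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Choose $i_0$ such that the radius of $B$ is at least $3\delta/i_0$. For $j>i_0$, the set $\bar G_j\cup B$ charges $G_j$, because it contains the leaves of $G_j$. By Lemma \ref{back} and downward induction, it charges $G_i$ for all $i_0\le i\le j$. Apply Lemma \ref{leaf}(b) and let $j\to\infty$, using (M3). We obtain
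\begin{equation}\label{low}
\rho^n_{K\cup B}\ge\frac1{13\delta_i}\quad\text{on }\{\dist(\cdot,\Sigma_i)\le2\delta_i\},\qquad i\ge i_0 .
\end{equation}
In case (iii) we may take $i_0=1$. The same argument, using Lemma \ref{leaf}(a) with $Q=\bar B(0,1-2\delta)$, gives $\rho^n_{K\cup B}\ge\omega_Q$ on $\{|x|\ge1+\delta\}$. With \eqref{mac}, this proves (iii).

Let $\rho$ be the density of $u_\Omega$. By (M1) it is a positive solution, and by (M3) and \eqref{mac}, $\rho\ge\rho^n_{K\cup B}$. Applying (M1) to $B$ and to the exterior tangent balls of $D$, we get
\begin{equation}\label{smooth}
\rho\ge c\,\dist(\cdot,B\cup\partial D)^{-1}\quad\text{in }\Omega
\end{equation}
for some $c>0$. Each $G_i$ is a neighborhood of $K$ and $\delta_i\to0$. So \eqref{low} and \eqref{smooth} give \eqref{bc}.

Finally, suppose that a curve of finite $\rho$-length leaves every compact subset of $\Omega$. By \eqref{smooth} it has finite Euclidean length, and its limit point is not in $B\cup\partial D$. So it converges to a point of $K$. Consider any tail of the curve. For large $i$, this tail starts at distance greater than $2\delta_i$ from $\Sigma_i$ and later enters $G_i$. By \eqref{low}, its $\rho$-length is at least $1/13$. This cannot hold for every tail of a curve of finite length. Hence the metric is complete.
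\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $P$ exists. Given $x\in K$, choose a closed ball $B\subset D$ centered at another point of $K$ with $x\notin B$. By Theorem \ref{main}(ii), $P(K\cup B,x)$ holds. Since $P$ is local, $P(K,x)$ holds. This is true for all $x\in K$, so the problem is solvable on $D\setminus K$.

But by Theorem \ref{main}(i), every solution on $D\setminus K$ is bounded near $K$. It therefore violates \eqref{bc}. Its metric is also incomplete, since a short segment ending at a nearest point of $K$ has finite length.
\end{proof}

\begin{rem}
The set $K$ can be chosen with Hausdorff dimension at most $n/2$. Each use of Lemma \ref{add} adds $O(\ell^{-n})$ balls of radius $O(\ell^2)$, and $\ell$ may be taken arbitrarily small. So, with $s_i=\frac n2+\frac1i>1$, we can arrange that $P_i$, and then $W_i$, is covered by balls whose radii satisfy $\sum r^{s_i}<1/i$.
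\end{rem}

\end{document}
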